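\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Divisibility of character values by large prime powers]{Divisibility of character values of the symmetric group by large prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We show that almost every entry of the character table of $S_n$ is divisible by $p^r$ with $r\gg n^{1/(2p)}/(\log n)^{2-1/p}$, and that the proportion of exceptions is exponentially small in this quantity. This holds uniformly for $p\le(\frac14-\epsilon)\log n/\log\log n$. We also show that $\frac14$ is the exact threshold for the underlying divisibility criterion, and obtain a Poisson law at the threshold.
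\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The character table of $S_n$ is a $p(n)\times p(n)$ array of integers, where $p(n)$ is the number of partitions of $n$. On the basis of computations, Miller~\cite{Miller19,Miller19ii} conjectured that almost all of these integers are divisible by any fixed prime, and then by any fixed prime power. Results about special columns of the table are due to McKay~\cite{McKay}, Gluck~\cite{Gluck}, Morotti~\cite{Morotti}, and Ganguly, Prasad and Spallone~\cite{GPS}. Peluse~\cite{Peluse} settled the case of the primes up to $13$, and Peluse and Soundararajan then proved both conjectures. They showed that
\begin{enumerate}
\item if $p\le \log n/(\log\log n)^2$ is a prime, then the proportion of entries not divisible by $p$ is $O(n^{-1/(12p)})$ (see~\cite{PS22}),
\item and if $q\le 10^{-3}\log n/(\log\log n)^2$ is a prime power, then the proportion of entries not divisible by $q$ is $O(\exp(-(\log\log n)^2))$ (see~\cite{PS25}).
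\end{enumerate}
Barman and Mahatab~\cite{BM} recently extended the second result to wreath products, with essentially the same range and bound. As far as we know, neither result has been improved for $S_n$.

For a fixed prime $p$, the second result says that the exponent of $p$ in a typical entry is $\gg_p\log\log n$. We show that this exponent is at least a power of $n$. Throughout, put
\begin{equation}\label{eq:Theta}
x=\frac{\sqrt{6n}}{\pi},\qquad
\Theta_p=\Gamma\Big(1-\frac1p\Big)\frac{x^{1/p}}{(\log x)^{2-1/p}}\asymp\frac{n^{1/(2p)}}{(\log n)^{2-1/p}}.
\end{equation}
Implied constants are absolute unless we indicate otherwise.

\begin{theorem}\label{thm:main}
Let $n$ be large, let $p$ be any prime, and let $r\le\lceil 10^{-4}\Theta_p\rceil$ be a positive integer. Then $p^r$ divides all but
\[
O\left(p(n)^2\exp(-10^{-4}\Theta_p)\right)
\]
entries of the character table of $S_n$.
\end{theorem}

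This contains both results above. For fixed $p$ it allows moduli of size $\exp(n^{1/(2p)-o(1)})$, with an exceptional proportion $\exp(-n^{1/(2p)-o(1)})$. It also extends the range of primes.

\begin{corollary}\label{cor:main}
Fix $0<\epsilon<\frac14$, and put $y=(\frac14-\epsilon)\log n/\log\log n$. All but a proportion $O_\epsilon(\exp(-(\log n)^\epsilon))$ of the entries of the character table of $S_n$ are divisible by $\prod_{p\le y}p^{\lceil10^{-4}\Theta_p\rceil}$, and also by $\lfloor y\rfloor!$.
\end{corollary}

Our next result explains the quantity $\Theta_p$ and the constant $\frac14$. Write $\chi^\lambda_\mu$ for the entry in the row indexed by the partition $\lambda$ and the column indexed by the cycle type $\mu$. Let $\widetilde\mu$ be the partition obtained from $\mu$ by merging $p$ equal parts into a single part for as long as this is possible. Let $R_p=R_p(\lambda,\mu)$ be the number of distinct parts of $\widetilde\mu$ that are not hook lengths of $\lambda$. The arguments of~\cite{Peluse,PS22} rest on the fact that $p\mid\chi^\lambda_\mu$ whenever $R_p\ge1$.

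\begin{theorem}\label{thm:poisson}
For all partitions $\lambda$ and $\mu$ of $n$, we have $p^{R_p}\mid\chi^\lambda_\mu$. If $\lambda$ and $\mu$ are chosen uniformly and independently, then the mean of $R_p$ is $O(\Theta_p+1/\log n)$. Moreover, the following hold as $n\to\infty$, with the prime $p$ allowed to vary with $n$.
\begin{enumerate}[(i)]
\item If $\Theta_p\to\infty$, then $R_p/\Theta_p\to1$ in probability.
\item If $\Theta_p\to\alpha\in[0,\infty)$, then $R_p$ converges in distribution to a Poisson random variable with mean $\alpha$.
\end{enumerate}
\end{theorem}

We have $\Theta_p\sim4n^{1/(2p)}/(\log n)^2$ whenever either side is bounded. It follows that, uniformly over all primes $p$,
\begin{equation}\label{eq:window}
\frac{\#\{(\lambda,\mu):p\mid\chi^\lambda_\mu\}}{p(n)^2}\ge 1-\exp\Big(-\frac{4n^{1/(2p)}}{(\log n)^2}\Big)+o(1).
\end{equation}
It also follows that $R_p=0$ for almost all pairs once $p\ge(\frac14+\epsilon)\log n/\log\log n$. So the range in Corollary~\ref{cor:main} is the largest that this criterion can give.

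For the prime $2$, an additional argument gains a little over Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:two}
Let $n$ be large, and put $\Xi=n^{1/4}/(\log n\sqrt{\log\log n})$. There is an absolute constant $c>0$ such that $2^{\lceil c\Xi\rceil}$ divides all but $O(p(n)^2\exp(-c\Xi))$ entries of the character table of $S_n$.
\end{theorem}

We expect that equality holds in~\eqref{eq:window}, and that for fixed $p$ the exponent of $p$ in almost every entry is $n^{1/(2p)+o(1)}$. We prove only the lower bound in each of these statements. Either upper bound would imply that almost every entry is nonzero. Miller and Scheinerman~\cite{MS} conjecture that the proportion of zeros is asymptotic to $2/\log n$, and Peluse and Soundararajan~\cite{PS26} have established this asymptotic for the zeros produced by three standard criteria. As they point out, however, it has not been ruled out that most entries vanish.

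\section{Proof outline}\label{sec:outline}

Recall that $\lambda$ is a $t$-core if it has no hook of length $t$, or equivalently no hook of length divisible by $t$. As in~\cite{Morotti,Peluse,PS22}, we merge parts of $\mu$ to create parts $t$ so large that a typical $\lambda$ is a $t$-core. To work modulo $p^r$, Peluse and Soundararajan~\cite{PS25} merge parts $p^r$ at a time, and this is what restricts $p^r$ to be smaller than $\log n$. We merge parts only $p$ at a time, and gain a separate factor of $p$ from each large part created.

Say that positive integers $t_1,\dots,t_k$ \emph{kill} a partition $\lambda$ of $n$ if $\chi^\lambda_\nu=0$ for every partition $\nu$ of $n$ having $t_1,\dots,t_k$ among its parts (with multiplicity). By the Murnaghan--Nakayama rule~\cite[Theorem 2.4.7]{JK}, this happens whenever it is impossible to remove border strips of lengths $t_1,\dots,t_k$ from $\lambda$ in succession. In particular, $t$ kills every $t$-core.

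\begin{theorem}\label{thm:criterion}
Let $\lambda$ and $\mu$ be partitions of $n$, let $t_1,\dots,t_N$ be positive integers, and let $1\le k\le N$. Suppose that there are disjoint collections $\calC_1,\dots,\calC_N$ of parts of $\mu$, such that the parts in $\calC_i$ are all of the form $t_i/p^j$ and add up to $t_i$. If every $k$ of the numbers $t_1,\dots,t_N$ kill $\lambda$, then
\[
p^{N-k+1}\mid\chi^\lambda_\mu.
\]
In particular, if $\lambda$ is a $t_i$-core for each $i$, then $p^N\mid\chi^\lambda_\mu$.
\end{theorem}

The last assertion, with $N=r$ and $t_i=p^{r-1}m_i$, contains the criterion in Theorem~2.2 of~\cite{PS25}.

The reason for allowing $k>1$ is that a set of $k$ large integers fails to kill $\lambda$ with a probability that is exponentially small in $k$. Put
\[
h(t)=\frac{t}{e^{t/x}-1},
\]
which is decreasing in $t$ and at most $x$. Morotti~\cite[Lemma 5]{Morotti} showed that at most $(t+1)p(n-t)$ partitions of $n$ are not $t$-cores. The next result is a version of her bound for several integers at once.

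\begin{proposition}\label{prop:kill}
Let $S$ be a finite set of positive integers. The number of partitions of $n$ that are not killed by $S$ is
\[
O\Big(p(n)\prod_{t\in S}h(t)\Big),
\]
with an implied constant independent of $S$.
\end{proposition}

It remains to find the integers $t_i$. Let $a_m=a_m(\mu)$ be the number of parts of $\mu$ equal to $m$, and call $t$ \emph{attainable} from $\mu$ if
\[
\sum_{\substack{i\ge0\\ p^i\mid t}}\frac{t}{p^i}\,a_{t/p^i}\ge t.
\]
In this case some of the parts of the form $t/p^i$ add up to exactly $t$. Indeed, if we add them in decreasing order, then both $t$ and the running total are multiples of the next part, so the total cannot jump over $t$.

\begin{proposition}\label{prop:attain}
Let $n$ be large, let $p$ be any prime, and let $\log x\le V\le1.01\log x$. Put
\[
M=\frac{x}{V}e^{-(1-1/p)V}.
\]
For all but $O(p(n)e^{-M/24})$ partitions $\mu$ of $n$, at least $M/6$ integers in $[Vx,(V+1)x)$ are attainable from $\mu$.
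\end{proposition}

The corresponding step in~\cite{PS22,PS25} uses estimates for the number of partitions into powers of $p$. We use an exact scaling identity instead, which leads to an asymptotic formula.

\begin{proof}[Deducing Theorem~\ref{thm:main}]
We may assume that $\Theta_p\ge10^4$, since the bound is otherwise trivial, and that $r=\lceil10^{-4}\Theta_p\rceil\le2\cdot10^{-4}\Theta_p$. Apply Proposition~\ref{prop:attain} with $V=\log x+\log\log x+4$. Since $\Gamma(1-1/p)\le\sqrt\pi$ and $e^4\sqrt\pi<100$, we have $M\ge\Theta_p/100$, and so $M/6\ge2r$. Thus, for all but $O(p(n)\exp(-10^{-4}\Theta_p))$ partitions $\mu$, there is a set $T$ of $2r$ attainable integers in $[Vx,(V+1)x)$.

Fix such a $\mu$ and $T$. The ratio of two distinct elements of $T$ is not a power of $p$, so the collections of parts that add up to them are disjoint. By Theorem~\ref{thm:criterion}, we have $p^r\mid\chi^\lambda_\mu$ unless some $r$-element subset of $T$ fails to kill $\lambda$. Every $t\in T$ satisfies $h(t)\le h(Vx)=e^{-4}+o(1)<1/50$. By Proposition~\ref{prop:kill}, the number of exceptional $\lambda$ is therefore
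\[
\ll p(n)\binom{2r}{r}50^{-r}\le p(n)e^{-r}\le p(n)\exp(-10^{-4}\Theta_p).\qedhere
\]
\end{proof}

\begin{proof}[Deducing Corollary~\ref{cor:main}]
Put $y_0=\log n/(4\log\log n)$, so that $n^{1/(2p)}=(\log n)^{2y_0/p}$. For $p\le y$ we have $y_0/p-1\ge(y_0-y)/p\ge4\epsilon y/p$. Hence, for $n$ large in terms of $\epsilon$,
\[
\Theta_p\gg(\log n)^{8\epsilon y/p}\ge\frac yp(\log n)^{8\epsilon}.
\]
The exponent of $p$ in $\lfloor y\rfloor!$ is at most $2y/p\le10^{-4}\Theta_p$. Now sum the bound of Theorem~\ref{thm:main} over $p\le y$.
\end{proof}

Section~\ref{sec:algebra} contains the proofs of Theorem~\ref{thm:criterion} and Proposition~\ref{prop:kill}, and Sections~\ref{sec:prelims} and~\ref{sec:attain} that of Proposition~\ref{prop:attain}. Theorem~\ref{thm:poisson} is proved in Sections~\ref{sec:cores} and~\ref{sec:poisson}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.

\section{Proofs of Theorem~\ref{thm:criterion} and Proposition~\ref{prop:kill}}\label{sec:algebra}

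We use the following facts from Chapter~I of~\cite{Macdonald}. The ring $\Lambda$ of symmetric functions with integer coefficients has the Schur functions $s_\lambda$ as a $\mathbf Z$-basis, and this basis is orthonormal for the Hall inner product. Write $\psi_m$ for the $m$-th power sum, and $\psi_\mu=\prod_m\psi_m^{a_m(\mu)}$. The $\psi_\mu$ form an orthogonal basis of $\Lambda\otimes\mathbf Q$, and
\[
\langle s_\lambda,\psi_\mu\rangle=\chi^\lambda_\mu,\qquad\langle\psi_\mu,\psi_\mu\rangle=z_\mu:=\prod_mm^{a_m}a_m!.
\]
Thus $t_1,\dots,t_k$ kill $\lambda$ if and only if $\langle s_\lambda,\psi_{t_1}\cdots\psi_{t_k}g\rangle=0$ for all $g\in\Lambda$. We also have $\psi_m^p\equiv\psi_{pm}\pmod{p\Lambda}$, which is the usual source of congruences between columns of the character table (compare Section~3 of~\cite{PS25}).

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $t_i=\ell p^j$ with $p\nmid\ell$. Each part $m$ in $\calC_i$ is $\ell$ times a power of $p$, so that $\psi_m\equiv\psi_\ell^{m/\ell}\pmod{p\Lambda}$. Therefore
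\[
\prod_{m\in\calC_i}\psi_m\equiv\psi_\ell^{p^j}\equiv\psi_{t_i}\pmod{p\Lambda}.
\]
Hence there are $g_0,g_1,\dots,g_N\in\Lambda$ with
\[
\psi_\mu=g_0\prod_{i=1}^N(\psi_{t_i}+pg_i)=\sum_{I\subseteq\{1,\dots,N\}}p^{N-|I|}g_0\prod_{i\in I}\psi_{t_i}\prod_{i\notin I}g_i.
\]
Take the inner product with $s_\lambda$. The terms with $|I|\ge k$ give zero by hypothesis, and each of the others gives an integer multiple of $p^{N-k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kill}]
Put $\psi_S=\prod_{t\in S}\psi_t$ and $\sigma=\sum_{t\in S}t$. We may assume that $\sigma\le n$. For $\lambda\vdash n$, the quantity
\[
Q(\lambda)=\sum_{\kappa\vdash n-\sigma}\langle s_\lambda,\psi_Ss_\kappa\rangle^2
\]
is a nonnegative integer, and it vanishes exactly when $S$ kills $\lambda$. So it suffices to bound $\sum_\lambda Q(\lambda)$. This sum is the square of the Hilbert--Schmidt norm of multiplication by $\psi_S$, viewed as a map from degree $n-\sigma$ to degree $n$. Computing this norm in the orthonormal basis $\psi_\rho/\sqrt{z_\rho}$ gives
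\[
\sum_{\lambda\vdash n}Q(\lambda)=\sum_{\rho\vdash n-\sigma}\frac{z_{\rho\cup S}}{z_\rho}
=\sum_{\rho\vdash n-\sigma}\prod_{t\in S}t\,(a_t(\rho)+1)
=\Big(\prod_{t\in S}t\Big)\sum_{(k_t)}p\Big(n-\sum_{t\in S}k_tt\Big).
\]
The last sum is over tuples $(k_t)_{t\in S}$ of positive integers, and it arises by counting, for each tuple, the $\rho$ with $a_t(\rho)\ge k_t-1$ for all $t\in S$.

The Hardy--Ramanujan formula
\begin{equation}\label{eq:HR}
p(m)\sim\frac1{4\sqrt3\,m}\exp\Big(\frac{2\pi}{\sqrt6}\sqrt m\Big)
\end{equation}
and the inequality $\sqrt{n-s}\le\sqrt n-s/(2\sqrt n)-s^2/(8n^{3/2})$ show that $p(n-s)\ll p(n)e^{-s/x}$ for $0\le s\le n$. Since $t\sum_{k\ge1}e^{-kt/x}=h(t)$, we conclude that $\sum_\lambda Q(\lambda)\ll p(n)\prod_{t\in S}h(t)$.
\end{proof}

Let $H_d(\lambda)$ be the number of hooks of length $d$ in $\lambda$. When $S=\{d\}$, the Murnaghan--Nakayama rule gives $Q(\lambda)=H_d(\lambda)$. The proof above therefore also shows that, uniformly in $d\ge1$,
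\begin{equation}\label{eq:meanhooks}
\frac1{p(n)}\sum_{\lambda\vdash n}H_d(\lambda)\ll\sqrt n.
\end{equation}

\section{Preliminaries on random partitions}\label{sec:prelims}

We use Fristedt's model~\cite{Fristedt}. Let $\PP$ and $\EE$ refer to a random partition $\mu$, of unrestricted size, whose multiplicities $a_m$ are independent with $\PP(a_m\ge k)=e^{-km/x}$. Note that $\EE(ma_m)=h(m)\le x$. With $F(z)=\prod_{m\ge1}(1-z^m)^{-1}$, a given partition $\nu$ has probability $e^{-|\nu|/x}/F(e^{-1/x})$. Conditioning on $|\mu|=n$ thus gives the uniform measure on partitions of $n$, which we denote by $\PP_n$. From~\eqref{eq:HR} and the estimate $F(e^{-1/x})\asymp x^{-1/2}e^{\pi^2x/6}$ (see Section~VIII.6 of~\cite{FS}), we have
\begin{equation}\label{eq:size}
\PP(|\mu|=n)=\frac{p(n)e^{-n/x}}{F(e^{-1/x})}\asymp x^{-3/2}.
\end{equation}

Near the threshold for $p$ we cannot afford to lose a factor $x^{3/2}$ in passing from $\PP$ to $\PP_n$. The next lemma avoids this loss. Call a finite set of positive integers \emph{thin} if it has at most $x/\sqrt{\log x}$ elements in $[x,2x]$.

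\begin{lemma}\label{lem:transfer}
Let $\calM$ be thin, and put $Z=\sum_{m\in\calM}ma_m$. If $\calE$ is a nonempty event depending only on the $a_m$ with $m\in\calM$, then $\PP_n(\calE)\ll\PP(\calE)$, and
\[
\PP_n(\calE)=\PP(\calE)\Big(1+O\Big(\frac{\EE Z+\EE(Z\mid\calE)}{x^{3/2}}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Put $Y=|\mu|-Z$. We claim that, for some absolute constant $c>0$,
\begin{equation}\label{eq:charfn}
|\EE e^{i\theta Y}|\le\exp(-c\min(x,x^3\theta^2))\qquad(|\theta|\le\pi).
\end{equation}
For $x\le m\le2x$ we have
\[
-\log|\EE e^{i\theta ma_m}|=\frac12\log\Big(1+\frac{4e^{-m/x}\sin^2(m\theta/2)}{(1-e^{-m/x})^2}\Big)\gg\sin^2(m\theta/2).
\]
Also $\sum_{x\le m\le2x}\sin^2(m\theta/2)\gg\min(x,x^3\theta^2)$. For $|\theta|\le3/x$ this holds because each term is $\gg x^2\theta^2$, and for $3/x<|\theta|\le\pi$ because $|\sum_{x\le m\le 2x}\cos m\theta|\le1/|\sin(\theta/2)|\le0.7x$. Each term is at most $\min(1,x^2\theta^2)$, so the lower bound survives the removal of the $o(x)$ terms with $m\in\calM$. This proves~\eqref{eq:charfn}.

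By Fourier inversion, $g(s)=\PP(Y=s)$ satisfies $g(s)\ll x^{-3/2}$ and $g(s)-g(s')\ll x^{-3}|s-s'|$. Since $Y$ is independent of the $a_m$ with $m\in\calM$,
\[
\PP_n(\calE)=\PP(\calE)\,\frac{\EE(g(n-Z)\mid\calE)}{\EE g(n-Z)}.
\]
The denominator is $\asymp x^{-3/2}$ by~\eqref{eq:size}, and the first assertion follows. The second follows on comparing both the numerator and the denominator with $g(n)$.
\end{proof}

For Theorem~\ref{thm:poisson} we also need an upper bound for the number $c_t(n)$ of $t$-core partitions of $n$. The argument is a variant of the proof of Proposition~2 of~\cite{PS26}.

\begin{lemma}\label{lem:cores}
For all $t\ge1$ we have $c_t(n)\ll x^{3/2}p(n)e^{-h(t)}$. For $t\ge0.9x\log x$ we have $c_t(n)\ll p(n)e^{-h(t)}$.
\end{lemma}

\begin{proof}
The classical generating function for $t$-cores is $F(z)\prod_{k\ge1}(1-z^{tk})^t$. At $z=e^{-1/x}$ the product over $k$ is at most $e^{-h(t)}$, which with~\eqref{eq:size} gives the first bound. If $t\ge0.9x\log x$ and $z=e^{-1/x+i\theta}$, then $te^{-2t/x}\ll1$, and so
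\[
\log\Big|\prod_{k\ge1}(1-z^{tk})^t\Big|=-te^{-t/x}\cos t\theta+O(1)=-h(t)+O\big(1+te^{-t/x}\min(1,t^2\theta^2)\big).
\]
In this range $te^{-t/x}=o(x)$ and $t^3e^{-t/x}=o(x^3)$. Cauchy's formula and~\eqref{eq:charfn}, with $\calM$ empty, now give
\[
c_t(n)\ll e^{n/x}F(e^{-1/x})e^{-h(t)}\int_{-\pi}^\pi\exp\Big(-\frac c2\min(x,x^3\theta^2)\Big)d\theta\ll p(n)e^{-h(t)}.\qedhere
\]
\end{proof}

\section{Attainable integers: Proof of Proposition~\ref{prop:attain}}\label{sec:attain}

\subsection{A scaling identity}
For $u>0$, let $G_0,G_1,\dots$ be independent geometric random variables with $\PP(G_i\ge k)=e^{-ku/p^i}$. Let $\tau$ be the least $j$ with $\sum_{i\le j}p^{-i}G_i\ge1$, and put $\pi_j(u)=\PP(\tau=j)$. We may take $G_i=\lfloor p^i\xi_i/u\rfloor$, where the $\xi_i$ are independent exponential random variables with mean $1$. Then
\begin{equation}\label{eq:rounding}
p^{-i}G_i>\xi_i/u-p^{-i},
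\end{equation}
so that $\tau$ is almost surely finite, and $\sum_j\pi_j(u)=1$.

Let $\omega(t)$ be the probability, under $\PP$, that $t$ is attainable. When $u=t/x$ and $p^i\mid t$, the multiplicity $a_{t/p^i}$ has the distribution of $G_i$. Therefore
\begin{equation}\label{eq:omega}
\omega(t)=\sum_{\substack{j\ge0\\p^j\mid t}}\pi_j(t/x).
\end{equation}

Let $b_j$ be the number of tuples $(g_0,\dots,g_{j-1})$ of nonnegative integers with $\sigma:=\sum_{i<j}p^{-i}g_i<1$; thus $b_0=b_1=1$. The probability that $(G_0,\dots,G_{j-1})$ equals such a tuple is $e^{-u\sigma}\prod_{i<j}(1-e^{-u/p^i})$. Given this, $\tau=j$ precisely when $G_j$ is at least the integer $p^j(1-\sigma)$, which has probability $e^{-u(1-\sigma)}$. Hence
\begin{equation}\label{eq:pij}
\pi_j(u)=b_je^{-u}\prod_{i=0}^{j-1}(1-e^{-u/p^i}).
\end{equation}
We do not need to estimate $b_j$. If we divide~\eqref{eq:pij} by the same formula at $u/p$, then $b_j$ cancels and the product telescopes, leaving
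\[
\pi_j(u)=e^{-(1-1/p)u}\,\frac{1-e^{-u}}{1-e^{-u/p^j}}\,\pi_j(u/p).
\]
Put
\[
\phi(u)=\frac{e^{-(1-1/p)u}}{u},\qquad f(u)=\sum_{j\ge0}p^{-j}\pi_j(u).
\]
Since $1/v\le1/(1-e^{-v})\le1+1/v$ for $v>0$, the identity gives
\begin{equation}\label{eq:scaling}
(1-e^{-u})\phi(u)\pi_j(u/p)\le p^{-j}\pi_j(u)\le(1+up^{-j})\phi(u)\pi_j(u/p).
\end{equation}

\begin{lemma}\label{lem:f}
For $u\ge1$ we have $f(u)\le(1+O(u^{-1/3}))\phi(u)+2e^{-u}$.
\end{lemma}

\begin{proof}
Put $v=u/p$. Summing~\eqref{eq:scaling} over $j$ gives $f(u)\le\phi(u)(1+uf(v))$. If $p\ge u^{2/3}$, then by~\eqref{eq:pij} we have $f(v)\le\pi_0(v)+\pi_1(v)+p^{-2}\le2e^{-v}+u^{-4/3}$, which suffices. Otherwise $v>u^{1/3}$. Applying the first inequality at $v$, and using $f\le1$, we then get $f(v)\le\phi(v)(1+v)\le2e^{-v/2}\ll u^{-4/3}$.
\end{proof}

\subsection{The density of attainable integers}
Let $J$ be the largest integer with $p^J\le\sqrt x$. We first show that the terms with $j>J$ are negligible.

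\begin{lemma}\label{lem:truncate}
For $0<u\le1.1\log x$ we have $\sum_{j>J}\pi_j(u/p)\ll(\log x)^{-3}$.
\end{lemma}

\begin{proof}
Put $v=u/p$. If $p\ge(\log x)^4$, then the sum is at most $1-\pi_0(v)\le v\ll(\log x)^{-3}$. Otherwise $J\gg\log x/\log\log x$, and
\[
v\le2.2(J+1)\frac{\log p}{p}\le\frac{2.2}{e}(J+1)<0.81(J+1).
\]
By~\eqref{eq:rounding}, with $v$ in place of $u$, the event $\tau>J$ implies that $\sum_{i=10}^J\xi_i<(1+2^{-9})v<0.9(J-9)$. By Chernoff's inequality this has probability at most $e^{-cJ}$ for some absolute $c>0$, which is enough.
\end{proof}

\begin{lemma}\label{lem:density}
Fix $0<\delta\le1$. Uniformly in $p$ and in $0.8\log x\le u\le1.06\log x$, we have
\begin{equation}\label{eq:density}
(e^{-\delta}-o(1))\delta x\phi(u)\le\sum_{ux\le t<(u+\delta)x}\omega(t)\le(e^\delta+o(1))\delta x\phi(u)+O(xe^{-u}).
\end{equation}
Moreover,
\begin{equation}\label{eq:fartail}
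\sum_{t\ge1.05x\log x}\omega(t)\ll x^{1/p-0.02}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:pij}, the function $e^u\pi_j(u)$ is nondecreasing. So for $ux\le t<(u+\delta)x$,
\[
e^{-\delta}\pi_j(u)\le\pi_j(t/x)\le e^\delta\pi_j(u+\delta).
\]
We insert this into~\eqref{eq:omega} and sum over $t$ first. For $j\le J$ the interval contains $(1+o(1))\delta x/p^j$ multiples of $p^j$. The lower bound in~\eqref{eq:density} thus follows from~\eqref{eq:scaling} and Lemma~\ref{lem:truncate}.

For the upper bound, the terms with $j\le J$ contribute at most $(e^\delta+o(1))\delta xf(u+\delta)$. This is acceptable by Lemma~\ref{lem:f}, since $\phi$ is decreasing. For every $j$, the interval contains at most $(u+1)x/p^j$ multiples of $p^j$. By~\eqref{eq:scaling} and Lemma~\ref{lem:truncate}, the terms with $j>J$ therefore contribute
\[
\ll ux\sum_{j>J}p^{-j}\pi_j(u+\delta)\ll\frac{ux\phi(u)}{(\log x)^3}=o(x\phi(u)).
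\]

The same crude count of multiples shows, for every $u\ge1$, that
\[
\sum_{ux\le t<(u+1)x}\omega(t)\ll uxf(u+1)\ll uxe^{-(1-1/p)u}.
\]
Summing over $u=1.05\log x+k$ with $k\ge0$, and using $1-1/p\ge\frac12$, we obtain~\eqref{eq:fartail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attain}]
Let $X$ be the number of attainable integers in $[Vx,(V+1)x)$. For distinct $t$ in this interval, the sets of integers of the form $t/p^i$ are disjoint. So under $\PP$, the variable $X$ is a sum of independent indicator variables. By Lemma~\ref{lem:density} with $\delta=1$, its mean is at least $x\phi(V)/3=M/3$. Chernoff's inequality gives
\[
\PP(X<M/6)\le e^{-\EE X/8}\le e^{-M/24}.
\]
Now $X$ depends only on the $a_m$ with $m$ in the union of the intervals $[Vx/p^i,(V+1)x/p^i)$. Such an interval meets $[x,2x]$ only if $V/2\le p^i\le V+1$. The union therefore has $O(x/\log x)$ integers in $[x,2x]$, and so these $m$ form a thin set. Lemma~\ref{lem:transfer} completes the proof.
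\end{proof}

\section{Abaci and simultaneous cores}\label{sec:cores}

We use the abacus (see Section~2.7 of~\cite{JK}) in the following form. To a partition $\lambda$, extended by zeros, associate the set of half-integers
\[
B(\lambda)=\{\lambda_i-i+\tfrac12:i\ge1\}.
\]
Hooks of length $d$ correspond to pairs $(b-d,b)$ with $b\in B(\lambda)$ and $b-d\notin B(\lambda)$, and we call $b-d$ and $b$ the ends of the hook. Removing the associated border strip replaces $b$ by $b-d$.

As we move upwards through a residue class modulo $d$, we leave $B(\lambda)$ exactly once more than we enter it. So there are $d+H_d(\lambda)$ elements $b\in B(\lambda)$ with $b+d\notin B(\lambda)$, and these correspond to the ways of adding a border strip of length $d$. It also follows that there are $d+2H_d(\lambda)$ values of $b$ for which exactly one of $b$ and $b+d$ lies in $B(\lambda)$.

Put
\[
U=\log x+\log\log x,\qquad I_A=[(U-A)x,(U+A)x).
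\]
If $t=(U+s)x$ with $s$ bounded, then $h(t)=e^{-s}+o(1)$. We show that, for such $t$, the events of being a $t$-core are asymptotically independent. The case $k=1$ below is contained in Proposition~2 of~\cite{PS26}. The proof uses the idea of size biasing, familiar from the Chen--Stein method.

\begin{proposition}\label{prop:joint}
Fix positive integers $k$ and $A$. Uniformly over sets $T$ of $k$ integers in $I_A$, the proportion of partitions of $n$ that are $t$-cores for all $t\in T$ is
\[
\exp\Big(-\sum_{t\in T}h(t)\Big)+o(1).
\]
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $k$ and $A$. Put $H_T=\sum_{t\in T}H_t$, and consider the polynomials
\[
g_m(z)=\frac1{p(m)}\sum_{\lambda\vdash m}z^{H_T(\lambda)}
\]
for $0\le z\le1$. We must estimate $g_n(0)$. Suppose that $n-x^{5/4}\le m\le n$. Choosing a partition $\lambda$ of $m$ with a marked hook of length $t$ is the same as choosing a partition $\kappa$ of $m-t$ and adding a border strip of length $t$. Thus
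\begin{equation}\label{eq:derivative}
g_m'(z)=\frac1{p(m)}\sum_{t\in T}\ \sum_{\kappa\vdash m-t}\ \sum_{\substack{b\in B(\kappa)\\b+t\notin B(\kappa)}}z^{H_T(\lambda)-1},
\end{equation}
where $B(\lambda)$ is obtained from $B(\kappa)$ by replacing $b$ with $b+t$.

Fix $t$ and $\kappa$. The partitions $\kappa$ and $\lambda$ have the same hooks, apart from those with an end at $b$ or $b+t$. Hence $H_T(\lambda)=H_T(\kappa)+1$, unless one of the following holds.
\begin{enumerate}[(a)]
\item A hook of $\kappa$ with length in $T$ has an end at $b$ or $b+t$.
\item For some $t'\in T$ other than $t$, either $b+t-t'\notin B(\kappa)$ or $b+t'\in B(\kappa)$.
\end{enumerate}
Case (a) occurs for at most $2H_T(\kappa)$ values of $b$. In case (b), put $d=|t-t'|\le2Ax$, and recall that $b\in B(\kappa)$ and $b+t\notin B(\kappa)$. Each alternative gives two positions at distance $d$, exactly one of which lies in $B(\kappa)$, and so it occurs for at most $d+2H_d(\kappa)$ values of $b$. By~\eqref{eq:meanhooks}, the number of $b$ satisfying (a) or (b) is $O(x)$ on average over $\kappa$. The inner sum in~\eqref{eq:derivative} has $t+H_t(\kappa)$ terms, all in $[0,1]$. Therefore
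\[
g_m'(z)=\sum_{t\in T}\frac{p(m-t)}{p(m)}\big(tg_{m-t}(z)+O(x)\big)=\sum_{t\in T}h(t)g_{m-t}(z)+o(1).
\]
Here we used that $p(m-t)/p(m)\sim e^{-t/x}$ by~\eqref{eq:HR}, and that $xe^{-t/x}\ll1/\log x$.

Put $\eta=\sum_{t\in T}h(t)\ll1$, and let $\Delta_i(z)$ be the maximum of $|g_m(z)-e^{\eta(z-1)}|$ over $n-i(U+A)x\le m\le n$. Since $g_m(1)=1$, integrating the last display gives, for each fixed $i$,
\[
\Delta_i(z)\le\eta\int_z^1\Delta_{i+1}(v)\,dv+o(1).
\]
Iterating, and using $\Delta_i\le1$, we find that $\Delta_0(0)\le\eta^i/i!+o(1)$ for each fixed $i$. Hence $\Delta_0(0)=o(1)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:poisson}}\label{sec:poisson}

Each part $t$ of $\widetilde\mu$ is formed by merging parts of $\mu$ of the form $t/p^i$, and different parts of $\widetilde\mu$ come from disjoint collections. So Theorem~\ref{thm:criterion} gives $p^{R_p}\mid\chi^\lambda_\mu$.

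Let $X$ be the number of integers $t$ such that $t$ is attainable from $\mu$ and $\lambda$ is a $t$-core. For an integer $A\ge0$, let $X_A$ count only those $t$ that lie in $I_A$; thus $X_0=0$. We claim that, for $n$ large in terms of $A$,
\begin{equation}\label{eq:sandwich}
X_A\le R_p\le X.
\end{equation}
The upper bound holds because each part of $\widetilde\mu$ is attainable. For the lower bound, suppose that $t=\ell p^j$ is counted by $X_A$, where $p\nmid\ell$. The parts of $\mu$ of the form $\ell p^i$ add up to $\ell K$ for some $K\ge p^j$, and the multiplicities of these parts in $\widetilde\mu$ are the base $p$ digits of $K$. Hence $\widetilde\mu$ has a part $tp^i$ with $i\ge0$, and this is not a hook length of the $t$-core $\lambda$. Different $t\in I_A$ have different values of $\ell$, which proves the claim.

Write $\EE_n$ for the mean over all pairs $(\lambda,\mu)$ of partitions of $n$.

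\begin{lemma}\label{lem:tails}
If $A\ge0$ is an integer and $n$ is large in terms of $A$, then
\[
\EE_n(X-X_A)\ll e^{-A/2}\Big(\Theta_p+\frac1{\log x}\Big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer}, the mean is $\ll\sum\omega(t)c_t(n)/p(n)$, where the sum is over $t\le n$ outside $I_A$. For $t<0.9x\log x$ we have $h(t)\ge x^{0.1}$, so these terms are negligible by Lemma~\ref{lem:cores}. The terms with $t\ge1.05x\log x$ contribute $o(\Theta_p)$ by~\eqref{eq:fartail}.

Split the remaining $t$ according to the interval $[(U+s)x,(U+s+1)x)$ containing them, where $s$ is an integer with $|s|\ge A$. On such an interval $h(t)\ge ce^{-s}$ for some absolute $c>0$. By Lemmas~\ref{lem:cores} and~\ref{lem:density}, its contribution is
\[
\ll\Big(\Theta_pe^{-(1-1/p)s}+\frac{e^{-s}}{\log x}\Big)\exp(-ce^{-s})\ll e^{-|s|/2}\Big(\Theta_p+\frac1{\log x}\Big).
\]
Summing over $s$ proves the lemma.
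\end{proof}

Taking $A=0$ gives the stated bound for the mean of $R_p$. For $A\ge1$, put
\[
\gamma_A=\frac1{\Gamma(1-1/p)}\int_{-A}^Ae^{-(1-1/p)s}\exp(-e^{-s})\,ds.
\]
The integral over the whole real line equals $\Gamma(1-1/p)$. Thus $\gamma_A=1+O(e^{-A/2})$, and also $\gamma_A\gg1$.

\begin{lemma}\label{lem:moments}
Fix positive integers $k$ and $A$. If $n\to\infty$ with $\Theta_p$ bounded away from zero, then
\[
\EE_n\big(X_A(X_A-1)\cdots(X_A-k+1)\big)\sim(\gamma_A\Theta_p)^k.
\]
\end{lemma}

\begin{proof}
Let $t_1,\dots,t_k$ be distinct integers in $I_A$, and let $\calE$ be the event that all of them are attainable. By independence, $\PP(\calE)=\omega(t_1)\cdots\omega(t_k)$. We apply Lemma~\ref{lem:transfer} to the set $\calM$ of integers of the form $t_l/p^i$, which has $O_k(\log x)$ elements. Clearly $\EE Z\le x|\calM|$.

To bound $\EE(Z\mid\calE)$, consider one $t=t_l$ and put $G_i=a_{t/p^i}$. Condition on the value $j$ of $\tau$, and on $G_0,\dots,G_{j-1}$. The only condition on $G_j$ is that it be at least the number of parts needed to bring the total to exactly $t$. The excess of $G_j$ over this number has the original geometric distribution, and the later $G_i$ are unaffected. Hence
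\[
\EE(Z\mid\calE)\le t_1+\dots+t_k+x|\calM|\ll_kx\log x,
\]
and so $\PP_n(\calE)\sim\omega(t_1)\cdots\omega(t_k)$, uniformly in the $t_l$. Since $h$ is bounded on $I_A$, Proposition~\ref{prop:joint} now shows that the factorial moment is asymptotic to
\begin{equation}\label{eq:distinct}
\sum_{\substack{t_1,\dots,t_k\in I_A\\\text{distinct}}}\ \prod_{l=1}^k\omega(t_l)e^{-h(t_l)}.
\end{equation}

For bounded $s$ we have
\[
x\phi(U+s)\sim\frac{\Theta_pe^{-(1-1/p)s}}{\Gamma(1-1/p)},\qquad xe^{-(U+s)}=\frac{e^{-s}}{\log x}=o(\Theta_p).
\]
Divide $I_A$ into intervals of length $\delta x$, apply~\eqref{eq:density} to each, and then let $\delta\to0$. This gives
\[
\sum_{t\in I_A}\omega(t)e^{-h(t)}\sim\gamma_A\Theta_p\qquad\text{and}\qquad\max_{t\in I_A}\omega(t)=o(\Theta_p).
\]
By these estimates, dropping the condition that the $t_l$ be distinct changes~\eqref{eq:distinct} by $o(\Theta_p^k)$, and the lemma follows.
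\end{proof}

We can now prove (i) and (ii). Suppose that $\Theta_p\to\infty$. Lemma~\ref{lem:moments} with $k=1$ and $k=2$ shows that $X_A$ has mean $(\gamma_A+o(1))\Theta_p$ and variance $o(\Theta_p^2)$. Together with~\eqref{eq:sandwich} and Lemma~\ref{lem:tails}, this gives
\[
\limsup_{n\to\infty}\EE_n\Big|\frac{R_p}{\Theta_p}-1\Big|\ll e^{-A/2}.
\]
Letting $A\to\infty$ proves (i).

Now suppose that $\Theta_p\to\alpha<\infty$. If $\alpha=0$, then the mean of $R_p$ tends to $0$, and we are done. So assume that $\alpha>0$. Since $\Theta_p$ is bounded we have $p\to\infty$, and so $\gamma_A\Theta_p$ tends to a limit $\alpha_A=\alpha(1+O(e^{-A/2}))$. By Lemma~\ref{lem:moments} and the method of moments, $X_A$ converges in distribution to a Poisson random variable with mean $\alpha_A$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:tails}, the probability that $R_p\ne X_A$ is $O(\alpha e^{-A/2})$ for large $n$. Letting $A\to\infty$ proves (ii).

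\section{The prime $2$: Proof of Theorem~\ref{thm:two}}\label{sec:two}

When $p=2$ there are so many attainable integers that the corresponding border strips compete for the same few positions on the abacus. This allows a smaller choice of $V$. Take
\[
V=\log x+\log\log\log x+7,\qquad M=\frac{x}{V}e^{-V/2},\qquad r=\lfloor M/12\rfloor\asymp\Xi.
\]
By Proposition~\ref{prop:attain}, all but $O(p(n)e^{-r/2})$ partitions $\mu$ have $2r$ attainable integers in $[Vx,(V+1)x)$. As in Section~\ref{sec:outline}, Theorem~\ref{thm:two} then follows from Theorem~\ref{thm:criterion} and the next lemma.

\begin{lemma}\label{lem:two}
Let $T$ be a set of $2r$ integers in $[Vx,(V+1)x)$. All but $O(p(n)e^{-r/6})$ partitions of $n$ are killed by every $r$-element subset of $T$.
\end{lemma}

\begin{proof}
Let $D(\lambda)$ consist of the positive half-integers in $B(\lambda)$ and the negative half-integers not in $B(\lambda)$. This set records the Frobenius coordinates of $\lambda$, so it determines $\lambda$, and $\sum_{d\in D(\lambda)}|d|=|\lambda|$. Put $y=V/2+2\log\log x$, so that $y<V$. For a finite set $D$ of half-integers, put
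\[
W(D)=\sum_{\substack{d\in D\\|d|>yx}}|d|.
\]

Suppose that an $r$-element subset $S$ of $T$ does not kill $\lambda$. We claim that $D=D(\lambda)$ has one of the following properties.
\begin{enumerate}[(a)]
\item We have $W(D)\ge rVx/4$.
\item For some $\lceil r/2\rceil$ elements $t$ of $T$, there are pairwise disjoint pairs $\{b_t-t,b_t\}\subseteq D$ with $t-yx\le b_t\le yx$.
\end{enumerate}

Indeed, border strips with the lengths in $S$ can be removed from $\lambda$ in succession, leaving some partition $\kappa$. For each removal, which replaces some $b$ by $b-t$, draw an arrow from $b$ to $b-t$. The resulting directed graph has no directed cycles. At each vertex, the number of outgoing arrows minus the number of incoming arrows is $1$ on $B(\lambda)\setminus B(\kappa)$, is $-1$ on $B(\kappa)\setminus B(\lambda)$, and is $0$ elsewhere. The arrows may therefore be partitioned into directed paths, each running from some $b\in B(\lambda)$ to some $b'\notin B(\lambda)$, with all of these endpoints distinct. A path with $s$ arrows has $b-b'\ge sVx$.

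Call a path \emph{far} if $\max(b,-b')>yx$. The endpoint at which this maximum is attained lies in $D$, and $b-b'\le2\max(b,-b')$. So the far paths contain at most $2W(D)/(Vx)$ arrows in total, which is less than $r/2$ if (a) fails. Any other path has $b-b'\le2yx<2Vx$, and so consists of a single arrow, of length $t$ say. Then $0<t-yx\le b\le yx$ and $b'=b-t<0$, so that both endpoints lie in $D$. This proves the claim.

Now let $D$ be a random set containing each half-integer $d$ independently with probability $1/(1+e^{|d|/x})\le e^{-|d|/x}$. By convexity,
\[
\sum_d\log(1+e^{-|d|/x})\le2\int_0^\infty\log(1+e^{-v/x})\,dv=\frac{\pi^2x}{6}.
\]
So for each partition $\lambda$ of $n$ we have, by~\eqref{eq:HR},
\[
\PP(D=D(\lambda))=e^{-n/x}\prod_d(1+e^{-|d|/x})^{-1}\ge e^{-\pi^2x/3}\gg\frac1{np(n)}.
\]
The number of exceptional $\lambda$ is therefore $O(np(n))$ times the probability that $D$ satisfies (a) or (b).

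For (a), note that
\[
\log\EE\exp\Big(\frac{W(D)}{Vx}\Big)\le\sum_{|d|>yx}e^{-(1-1/V)|d|/x}\ll xe^{-y}=\frac{MV}{(\log x)^2}=o(r).
\]
By Markov's inequality, (a) has probability at most $e^{-r/5}$.

For (b), there are at most $4^r$ choices for the elements $t$, and at most $(2y-V)x+1\le5x\log\log x$ choices for each $b_t$. The pair $\{b_t-t,b_t\}$ lies in $D$ with probability at most $e^{-t/x}\le e^{-V}$, and disjoint pairs do so independently. Hence (b) has probability at most
\[
4^r\big(5xe^{-V}\log\log x\big)^{\lceil r/2\rceil}=4^r(5e^{-7})^{\lceil r/2\rceil}\le e^{-r}.
\]
Since $ne^{-r/5}\ll e^{-r/6}$, the lemma follows.
\end{proof}

\end{document}
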